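\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}

\title{On the optimal sprinkling in the conditional decoupling
of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the amount of sprinkling needed in the conditional decoupling
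inequality of Popov and R\'ath for the Gaussian free field on~$\Z^d$,
$d\geq 3$. For any two disjoint sets, finite or not, it is given by a
variational formula, up to an additive constant times the largest
standard deviation of the harmonic average and a factor~$3$ in the
permitted error. As an application, we obtain the exact exponential
rate of the decoupling error, and study it for distant sets and for
half-spaces.
\\[.2cm]\textbf{Keywords:} Gaussian free field, decoupling,
sprinkling, Gaussian isoperimetry
\\[.2cm]\textbf{AMS subject classifications:}
Primary 60K35, 60G15, 82B43.
\end{abstract}

\section{Sharp decoupling inequalities}
\label{s_results}

Let $d\geq 3$, and let $P_x$ be the law of the simple random walk
$(X_n)$ on~$\Z^d$ with $X_0=x$. Its Green function satisfies
\begin{equation}\label{green}
 g(x,y)\sim c_d\|x-y\|^{2-d}\qquad\text{as }\|x-y\|\to\infty,
\end{equation}
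where $\|\cdot\|$ is the Euclidean norm, see \cite[Theorem~1.5.4]{Lawler}.
We consider the Gaussian free field (GFF), that is, the centered
Gaussian field $\phi=(\phi_x)_{x\in\Z^d}$ with covariance~$g$.
Our aim is to determine how much the field must be raised or lowered
on one set in order to compensate for knowing it on another.

For $K\subseteq\Z^d$ put $\phi_K=(\phi_x)_{x\in K}$,
$H_K=\inf\{n\geq0:X_n\in K\}$ and
$\widetilde H_K=\inf\{n\geq1:X_n\in K\}$. The capacity of a finite~$K$
is $\capa(K)=\sum_{x\in K}P_x[\widetilde H_K=\infty]$.
All functions of the field are assumed measurable. Such a function is
\emph{supported on~$K$} if it depends only on the coordinates in~$K$,
and \emph{increasing} if it is nondecreasing for the coordinatewise
order. Real numbers are identified with constant configurations.

Throughout, $K_1$ and $K_2$ are disjoint nonempty subsets of~$\Z^d$,
and either of them may be infinite. Let $s=\dist(K_1,K_2)$ and
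$g_s=\sup_{\|y\|\geq s}g(0,y)$. We write
\begin{equation}\label{decomposition}
 \phi=h+\tilde\phi,\qquad h_x=\IE(\phi_x\mid\phi_{K_1}).
\end{equation}
The field $\tilde\phi$ is independent of~$\phi_{K_1}$, and its
covariance is the Green function $\tilde g$ of the walk killed
on~$K_1$. This is \cite[Lemma~1.2]{RodSz} for finite~$K_1$, and the
general case follows by exhausting~$K_1$ with finite sets. For $f_2$
supported on~$K_2$ we always use the version of the conditional
expectation given by
$\IE(f_2(\phi)\mid\phi_{K_1})=u(h)$, where
$u(\xi)=\IE f_2(\xi+\tilde\phi)$.

A conditional decoupling inequality, with sprinkling~$\delta$ and
error~$\eps$, is the statement that
\begin{equation}\label{cond}
 \IE f_2(\phi-\delta)-\eps\;\leq\;
 \IE\big(f_2(\phi)\mid\phi_{K_1}\big)\;\leq\;
 \IE f_2(\phi+\delta)+\eps
\end{equation}
for increasing $[0,1]$-valued $f_2$ supported on~$K_2$. For
finite~$K_1$, Popov and R\'ath
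\cite[Theorem~1.2, Proposition~1.4]{PR} proved that \eqref{cond} holds
on the event $G_\delta=\{\sup_{K_2}|h|\leq\delta/2\}$ with
\begin{equation}\label{PR_bound}
 \eps=\IP[G_\delta^c]\leq 2N\exp\Big(-\frac{\delta^2}{8g_s}\Big),
\end{equation}
where $N$ is the number of sites in a layer separating the two sets.

To describe the best possible~$\delta$, let $\mathcal P$ be the set of
finitely supported probability measures on~$K_2$, and write
$\langle\mu,\eta\rangle=\sum_x\mu_x\eta_x$. For $\mu\in\mathcal P$,
denote by $v_\mu,b_\mu,a_\mu>0$ the standard deviations of
$\langle\mu,\phi\rangle$, $\langle\mu,\tilde\phi\rangle$,
$\langle\mu,h\rangle$, so that
\[
 v_\mu^2=\sum_{x,y}\mu_x\mu_y g(x,y),\qquad
 b_\mu^2=\sum_{x,y}\mu_x\mu_y\tilde g(x,y),\qquad
 a_\mu^2=v_\mu^2-b_\mu^2 .
\]
Let
\[
 \sigma=\sup_{\mu\in\mathcal P}a_\mu=\sup_{x\in K_2}(\Var h_x)^{1/2}.
\]
The strong Markov property gives
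\begin{equation}\label{markov}
 g(x,y)-\tilde g(x,y)=E_x\big(g(X_{H_{K_1}},y);\,H_{K_1}<\infty\big),
\end{equation}
and hence $\sigma^2\leq g_s$, as in~\cite{PR}.
For $\alpha,\eps\in(0,1]$ we set
\begin{gather}
 z=\sqrt{2\log(1/\alpha)},\qquad w=\sqrt{2\log(1/\eps)},\nonumber\\
 \Delta(\alpha,\eps)=\sup_{\mu\in\mathcal P}
 \big(z\,a_\mu+w\,(v_\mu-b_\mu)-\eps\,b_\mu\big)_+ .\label{def_Delta}
\end{gather}
The first term accounts for the displacement of the mean caused by the
conditioning, and the second for the loss of variance. The third is
the shift that the error~$\eps$ absorbs.

The following theorem is the main result of the paper.

\begin{theo}\label{t_main}
Let $\alpha,\eps\in(0,1]$.
\begin{itemize}
\item[(i)] If $\delta\geq\Delta(\alpha,\eps)+5\sigma$, then for every
increasing $f_2:\R^{\Z^d}\to[0,1]$ supported on~$K_2$, each of the two
inequalities in~\eqref{cond} holds with probability at least $1-\alpha$.
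\item[(ii)] If $\alpha\leq1/2$ and
$0\leq\delta<\Delta(\alpha,\eps)-5\sigma$, then there are
$\mu\in\mathcal P$ and $t\in\R$ such that the indicator $f_2$ of
$\{\eta:\langle\mu,\eta\rangle\geq t\}$ satisfies
\[
 \IP\Big[\IE\big(f_2(\phi)\mid\phi_{K_1}\big)>
 \IE f_2(\phi+\delta)+\frac{\eps}{3}\Big]>\alpha .
\]
\end{itemize}
\end{theo}

Thus, whatever the two sets are, an increasing function needs
essentially no more sprinkling than the worst linear event.

We turn to the unconditional inequality of \cite[Corollary~1.3]{PR}.
For $\delta\geq0$, let $\Err(\delta)$ be the smallest number such that
\[
 \IE f_1(\phi)\,\IE f_2(\phi-\delta)-\Err(\delta)\leq
 \IE\big(f_1(\phi)f_2(\phi)\big)\leq
 \IE f_1(\phi)\,\IE f_2(\phi+\delta)+\Err(\delta)
\]
for all $f_2$ as above and all $[0,1]$-valued $f_1$ supported on~$K_1$,
monotone or not. Define
\begin{gather*}
 \rho_\mu=\frac{a_\mu}{v_\mu},\qquad
 \tau_\mu^2=a_\mu^2+(v_\mu-b_\mu)^2=2v_\mu(v_\mu-b_\mu),\\
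 M(\delta)=\sup_{\mu\in\mathcal P}\;\rho_\mu
 \exp\Big(-\frac{\delta^2}{2\tau_\mu^2}\Big).
\end{gather*}
Since $v_\mu-b_\mu=a_\mu^2/(v_\mu+b_\mu)$, we have
\begin{equation}\label{elementary}
 0\leq v_\mu-b_\mu\leq\rho_\mu a_\mu,\qquad
 a_\mu^2\leq\tau_\mu^2\leq(1+\rho_\mu^2)a_\mu^2\leq2a_\mu^2 .
\end{equation}

\begin{cor}\label{c_error}
For every $\delta\geq0$,
\begin{equation}\label{two_sided}
 \frac1{2\pi}\,M(\delta+4\sigma)\;\leq\;\Err(\delta)\;\leq\;
 2\,M\big((\delta-8\sigma)_+\big).
\end{equation}
\end{cor}

The crudest consequence of~\eqref{two_sided}, which uses only
$\tau_\mu^2\leq2\sigma^2\leq 2g_s$, is
\begin{equation}\label{crude}
 \Err(\delta)\leq2\exp\Big(-\frac14\Big(\frac{\delta}{\sqrt{g_s}}-8\Big)_+^2\Big),
\end{equation}
in which the sizes of the sets do not appear.

The exceptional event in Theorem~\ref{t_main} depends on~$f_2$, whereas
$G_\delta$ does not. The next result gives the price of a single event.
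Let $m\in[0,\infty]$ be the smallest median of $\sup_{K_2}|h|$.

\begin{prop}\label{p_uniform}
Let $\alpha,\eps\in(0,1]$.
\begin{itemize}
\item[(i)] If $K_2$ is finite and
$\delta\geq\Delta(\alpha,\eps)+2m+7\sigma$, then there is a
$\sigma(\phi_{K_1})$-measurable event of probability at least $1-\alpha$
on which \eqref{cond} holds simultaneously for all increasing
$[0,1]$-valued $f_2$ supported on~$K_2$.
\item[(ii)] If $\eps\leq1/3$ and, for some $\delta\geq0$, there is such
an event of probability at least~$1/2$, then
$\delta\geq m-3\eps\sqrt{g(0,0)}$.
\end{itemize}
\end{prop}

A union bound gives $m\leq\sigma\sqrt{2\log(2|K_2|)}$, so uniformity
in~$f_2$ costs only $o(\sigma z)$ when $\log(2|K_2|)=o(\log(1/\alpha))$.
On the other hand $m=\infty$ for two half-spaces. In that case no single
event exists, although Theorem~\ref{t_main} applies.

Monotonicity can also be dropped, if sprinkling is understood as
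enlargement in the supremum norm. For finite~$K_2$ and
$f:\R^{K_2}\to[0,1]$, put
\[
 f^\delta(\eta)=\sup\Big\{f(\eta'):
 \max_{x\in K_2}|\eta_x-\eta'_x|<\delta\Big\}.
\]
Define $\Delta^\pm$ by~\eqref{def_Delta}, with the supremum taken over
signed measures on~$K_2$ such that $\sum_x|\mu_x|=1$.

\begin{prop}\label{p_nonmonotone}
Let $K_2$ be finite. If $\delta>\Delta^\pm(\alpha,\eps)+5\sigma$, then
for every $f:\R^{K_2}\to[0,1]$,
\[
 \IP\big[\IE\big(f(\phi_{K_2})\mid\phi_{K_1}\big)>
 \IE f^\delta(\phi_{K_2})+\eps\big]\leq\alpha .
\]
If $\alpha\leq1/2$ and $0<\delta<\Delta^\pm(\alpha,\eps)-5\sigma$, then
this inequality, with $\eps/3$ in place of~$\eps$, fails for some~$f$.
\end{prop}

\begin{rmk}\label{r_earlier}
Sprinkled decoupling for the GFF goes back to Rodriguez and Sznitman
\cite[Proposition~2.2]{RodSz}. The inequality of~\cite{PR} was extended
to a class of weighted graphs in~\cite{DPR}, and it has analogues for
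gradient fields~\cite{Rod} and random interlacements \cite{PT,AP}.

The closest later work is that of Muirhead~\cite{Mu}, on two increasing
events of a general Gaussian vector. For the GFF, his Theorem~1.1 gives
the size-independent error $Cg_s/\delta^2$ when both events are
sprinkled. His Question~1.6 asks for a Gaussian error instead, which is
the form of~\eqref{crude}. His Theorem~1.10 gives the error
$\exp(-\delta^2/(8g(0,0)\rho^2))$, where $\rho$ is the maximal
correlation of $\phi_{K_1}$ and~$\phi_{K_2}$. For fixed~$\delta$, this
does not tend to zero for large boxes at a distance comparable to their
size. The use of Gaussian isoperimetry for decoupling, and of
two-dimensional examples for lower bounds, both appear in~\cite{Mu}.
What is new here is that the upper and lower bounds match for each
pair of sets. This relies on the Dirichlet form of the GFF, and
Theorem~\ref{t_main}(i) is false for general Gaussian vectors, see
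Remark~\ref{r_counter}.
\end{rmk}

\begin{rmk}
The numerical constants are not optimized. Because of the shifts of
order~$\sigma$, Corollary~\ref{c_error} does not in general determine
$\Err(\delta)$ up to a constant factor. Also, we do not find the optimal
coefficient of~$m$ in Proposition~\ref{p_uniform}.
\end{rmk}

In Section~\ref{s_rate} we use Corollary~\ref{c_error} to compute rates
of decay. The statements above are proved in Section~\ref{s_proofs}.

\section{Decay of the error for distant sets and for half-spaces}
\label{s_rate}

Let
\[
 \tau=\sup_{\mu\in\mathcal P}\tau_\mu\in[\sigma,\sqrt2\,\sigma].
\]
It is this quantity, and not~$\sigma$, that gives the exponential rate
of the error.

\begin{theo}\label{t_rate}
Consider a sequence of pairs $(K_1,K_2)$ with $s\to\infty$.
\begin{itemize}
\item[(i)] For every fixed $\delta>0$ we have
$\log\Err(\delta)\sim-\delta^2/(2\tau^2)$.
\item[(ii)] If $\diam(K_1)$ and $\diam(K_2)$ are $o(s)$, then
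$\tau^2\sim\sigma^2\sim\capa(K_1)g_s^2$ and, uniformly in $\delta\geq0$,
\[
 M(\delta)=(1+o(1))\,g_s\sqrt{\capa(K_1)\capa(K_2)}\,
 \exp\Big(-\frac{(1+o(1))\,\delta^2}{2\capa(K_1)g_s^2}\Big).
\]
\item[(iii)] If $K_1=\{x:x_1\leq0\}$ and $K_2=\{x:x_1\geq s\}$, then
$\sigma^2\sim g_{2s}$. Moreover, $\tau\sim\sigma$ if $d\geq4$, while
$\liminf\tau/\sigma>1$ if $d=3$.
\end{itemize}
\end{theo}

The prefactor in~(ii) is the order of the covariance found in
\cite[Proposition~1.1]{PR}, so \eqref{two_sided} joins that estimate to
the sprinkled one. For half-spaces in $d\geq4$, the true exponent
$\delta^2/(2g_{2s})$ is asymptotically $2^d$ times the one
in~\eqref{PR_bound}.

\begin{proof}[Proof of Theorem~\ref{t_rate}]
(i) Since $v_\mu^2\leq g(0,0)$, \eqref{elementary} gives
$\rho_\mu\geq\tau_\mu/\sqrt{2g(0,0)}$. Hence, for all $t\geq0$,
\[
 \frac{\tau}{\sqrt{2g(0,0)}}\,e^{-t^2/(2\tau^2)}\leq M(t)
 \leq e^{-t^2/(2\tau^2)} .
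\]
As $\sigma\leq\tau\leq\sqrt{2g_s}\to0$, the claim follows
from~\eqref{two_sided}.

(ii) By~\eqref{green}, $g(x,y)\sim g_s$ uniformly in $x\in K_2$,
$y\in K_1$. The last exit decomposition gives, uniformly in $x\in K_2$,
\[
 P_x[H_{K_1}<\infty]=\sum_{y\in K_1}g(x,y)P_y[\widetilde H_{K_1}=\infty]
 \sim\capa(K_1)g_s .
\]
So \eqref{markov} yields $a_\mu^2\sim\capa(K_1)g_s^2$ uniformly in~$\mu$.
The variational formula for the capacity \cite[Lemma~2.3]{JO} states
that $\min_\mu v_\mu^2=1/\capa(K_2)$. Therefore
\[
 \sup_\mu\rho_\mu\sim g_s\sqrt{\capa(K_1)\capa(K_2)} .
\]
This tends to zero, because $\capa(K_i)\leq C(1+\diam K_i)^{d-2}$.
By~\eqref{elementary} we get $\tau_\mu\sim a_\mu$ uniformly in~$\mu$,
and (ii) follows.

(iii) Let $\bar y=(-y_1,y_2,\dots,y_d)$. By the reflection principle,
$g(x,y)-\tilde g(x,y)=g(x,\bar y)$ for $x,y\in K_2$. In particular
$\sigma^2\sim c_d(2s)^{2-d}\sim g_{2s}$.

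Let $d\geq4$. By the Cauchy--Schwarz inequality and the inequality
between the geometric and harmonic means,
\[
 v_\mu b_\mu\geq\sum_{x,y}\mu_x\mu_y\sqrt{g(x,y)\tilde g(x,y)}
 \geq\sum_{x,y}\mu_x\mu_y
 \frac{2g(x,y)\tilde g(x,y)}{g(x,y)+\tilde g(x,y)} .
\]
Since $\tau_\mu^2=2v_\mu^2-2v_\mu b_\mu$, this gives
\[
 \tau^2\leq\sup_{x,y\in K_2}
 \Big(\frac1{g(x,\bar y)}-\frac1{2g(x,y)}\Big)^{-1}.
\]
Put $r=\|x-y\|$. Then $\|x-\bar y\|^2\geq r^2+4s^2$, and as $d\geq4$ it
follows that $\|x-\bar y\|^{d-2}\geq r^{d-2}+(2s)^{d-2}$.
By~\eqref{green}, uniformly in $x,y\in K_2$,
\[
 \frac{c_d}{g(x,\bar y)}\geq(1-o(1))\big(r^{d-2}+(2s)^{d-2}\big),
 \qquad \frac{c_d}{2g(x,y)}\leq\frac34r^{d-2}+C .
\]
Hence $\tau^2\leq(1+o(1))\sigma^2$.

Let $d=3$. Fix $\kappa\in(0,1)$, and take $\mu$ uniform on a square of
side $\lfloor\kappa s\rfloor$ in the plane $\{x_1=s\}$. For large~$s$,
\eqref{green} gives $a_\mu^2\geq(1-\kappa^2)\sigma^2$ and
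$v_\mu^2\leq C\sigma^2/\kappa$, with $C$ independent of~$\kappa$. Thus
\[
 \tau_\mu^2\geq a_\mu^2+\frac{a_\mu^4}{4v_\mu^2}
 \geq\sigma^2\Big(1-\kappa^2+\frac{\kappa(1-\kappa^2)^2}{4C}\Big),
\]
and it remains to choose $\kappa$ small.
\end{proof}

\section{Proofs of the decoupling inequalities}
\label{s_proofs}

We first recall some standard facts. Let $\Phi$ be the standard normal
distribution function. For $x\geq0$,
\begin{equation}\label{mills}
 \frac{\Phi'(x)}{1+x}\leq\Phi(-x)\leq
 \min\Big\{\frac{3\Phi'(x)}{1+x},\,\frac12e^{-x^2/2}\Big\},
\end{equation}
and consequently
\begin{equation}\label{mills2}
 \Phi(-x)\geq\Phi'(x+1)>e^{-(x+2)^2/2}.
\end{equation}
By concavity, $\Phi(x)-\frac12>x/3$ for $0<x\leq1$.

Let $I$ be a finite set. For a centered Gaussian vector $Z$ in~$\R^I$
with possibly singular covariance matrix~$\Sigma$, let $B_Z$ be the image
of the closed Euclidean unit ball under~$\Sigma^{1/2}$. This set is
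compact, convex and symmetric, and
$\max_{y\in B_Z}\langle\mu,y\rangle=(\Var\langle\mu,Z\rangle)^{1/2}$.
The Gaussian isoperimetric inequality \cite{Borell,ST} states that, for
Borel $S\subseteq\R^I$ and $r\geq0$,
\begin{equation}\label{iso}
 \IP[Z\in S+rB_Z]\geq\Phi\big(\Phi^{-1}(\IP[Z\in S])+r\big).
\end{equation}
(The set $S+rB_Z$ is analytic, hence measurable for the completed law.)
We also need the shift inequality: for $F:\R^I\to[0,1]$ and
$\psi\in tB_Z$,
\begin{equation}\label{shift}
 \IE F(Z+\psi)\leq\Phi\big(\Phi^{-1}(\IE F(Z))+t\big).
\end{equation}
It follows from the Cameron--Martin formula and the Neyman--Pearson
lemma, see also~\cite{KL}. In particular,
\begin{equation}\label{tv}
 |\IE F(Z+\psi)-\IE F(Z)|\leq t/2 .
\end{equation}

Now let $Y,W$ be independent centered Gaussian vectors in~$\R^I$.
Define $a_\mu$, $b_\mu$, $v_\mu$, $\sigma$ and $\Delta$ as in
Section~\ref{s_results}, with $I,Y,W$ in the roles of
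$K_2,h,\tilde\phi$. Note that every $y\in rB_Y$ satisfies
$y\leq r\sigma$. The next lemma splits a shift of~$Y$ into a part covered
by sprinkling and a shift of~$W$.

\begin{lem}\label{l_cover}
Let $r,t,c\geq0$, and assume that $ra_\mu\leq c+tb_\mu$ for all
probability measures $\mu$ on~$I$. Then for every $y\in rB_Y$ there is
$\psi\in tB_W$ with $y\leq c+\psi$.
\end{lem}

\begin{proof}
By the minimax theorem,
\[
 \min_{\psi\in tB_W}\max_\mu\langle\mu,y-\psi\rangle
 =\max_\mu\big(\langle\mu,y\rangle-tb_\mu\big)
 \leq\max_\mu(ra_\mu-tb_\mu)\leq c .\qedhere
\]
\end{proof}

The only further property of the GFF that we need is that shifts of~$W$
can be truncated:
\begin{equation}\label{trunc}
\begin{gathered}
 \text{for all $t,L\geq0$ and $\psi\in tB_W$, there is $\psi'\in tB_W$}\\
 \text{such that }\min(\psi,L)\leq\psi'\leq L .
\end{gathered}
\end{equation}

\begin{prop}\label{p_core}
Assume~\eqref{trunc}. Let $f:\R^I\to[0,1]$ be increasing, and put
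$u(\xi)=\IE f(\xi+W)$. If $\alpha,\eps\in(0,1]$ and
$\delta\geq\Delta(\alpha,\eps)+5\sigma$, then
\[
 \IP\big[u(Y)>\IE u(Y+\delta)+\eps\big]\leq\alpha .
\]
\end{prop}

\begin{proof}
Write $\Delta=\Delta(\alpha,\eps)$, $q=\IE u(Y+\delta)$ and
$S=\{\xi:u(\xi)>q+\eps\}$. Suppose that $\IP[Y\in S]>\alpha$. We will show
that $u(Y+\delta)$ exceeds~$q$ by some amount~$\beta$ with probability
close to~$1$, and that its expected shortfall below~$q$ is a small
fraction of the same~$\beta$. This contradicts the definition of~$q$.

\smallskip\noindent\emph{Step 1: shifts that are bounded from above.}
The gain from one unit $\sigma$ of sprinkling is
\[
 \theta(\xi)=u(\xi+\sigma)-u(\xi)=\IE F(\xi+W),
\]
where $F=f(\cdot+\sigma)-f$ takes values in $[0,1]$. We claim that if
$n\geq1$ is an integer, $\psi\in tB_W$ and $\psi\leq n\sigma$, then
\begin{equation}\label{steps}
 u(\xi+\sigma-\psi)\geq u(\xi+\sigma)
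 -n\,\Phi\big(\Phi^{-1}(\theta(\xi))+t\big).
\end{equation}
Indeed, let $\xi_j=\xi-j\psi/n$. Then $\xi_{j+1}+\sigma\geq\xi_j$, so that
\[
 u(\xi_{j+1}+\sigma)\geq u(\xi_j)=u(\xi_j+\sigma)-\theta(\xi_j).
\]
Bound $\theta(\xi_j)$ by~\eqref{shift}, and sum over $0\leq j<n$.

\smallskip\noindent\emph{Step 2: splitting the set~$S$.}
Let $\theta_0$ be a median of $\theta(Y)$ given $Y\in S$, and set
\[
 S_+=S\cap\{\theta\geq\theta_0\},\qquad S_-=S\cap\{\theta\leq\theta_0\}.
\]
By~\eqref{mills}, $\IP[Y\in S_\pm]\geq\alpha/2\geq\Phi(-z)$. So
\eqref{iso} gives
\begin{equation}\label{enlarge}
 \IP[Y\in S_\pm+(z+r)B_Y]\geq\Phi(r),\qquad r\geq0 .
\end{equation}
Define
\[
 \beta=\max\{\theta_0,\Phi(-w)\}>0,\qquad
 w_0=\big(-\Phi^{-1}(\beta)\big)_+\in[0,w].
\]
Then $\Phi(-w_0)\leq\beta$, with equality if $w_0>0$. Also,
$\beta\leq\theta_0+\eps/2$ by~\eqref{mills}.

\smallskip\noindent\emph{Step 3: the gain.}
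Let $Y\in S_\pm+(z+4)B_Y$. Write $Y=\xi-y_0-y_1$ with $\xi\in S_\pm$,
$y_0\in4B_Y$ and $y_1\in zB_Y$. We have $y_0\leq4\sigma$. Since
$za_\mu\leq\Delta+\eps b_\mu$ for all~$\mu$, Lemma~\ref{l_cover} gives
\begin{equation}\label{psi1}
 y_1\leq\Delta+\psi_1\quad\text{for some }\psi_1\in\eps B_W .
\end{equation}
Thus $Y+\delta\geq\xi+\sigma-\psi_1$, and \eqref{tv} yields
\[
 u(Y+\delta)\geq u(\xi+\sigma)-\eps/2\geq q+\theta(\xi)+\eps/2 .
\]
We conclude that
\begin{equation}\label{gain}
 u(Y+\delta)\geq
 \begin{cases}
  q+\beta&\text{if }Y\in S_++(z+4)B_Y,\\
  q&\text{if }Y\in S_-+(z+4)B_Y .
 \end{cases}
\end{equation}

\smallskip\noindent\emph{Step 4: the loss.}
We claim that, for every integer $n\geq1$,
\begin{equation}\label{loss}
 u(Y+\delta)\geq q-3e^3n(n+1)e^{n^2/2}\beta
 \quad\text{if }Y\in S_-+(z+4+n)B_Y .
\end{equation}
If $n>w_0$, then $\beta\geq\Phi(-n)\geq e^{-n^2/2}/(3(n+1))$
by~\eqref{mills}. In this case the right-hand side is negative and there
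is nothing to prove.

Let $n\leq w_0$, and put $x=\sqrt{w_0^2-n^2}$ and $t=w_0-x$. By the
Cauchy--Schwarz inequality, $na_\mu+xb_\mu\leq w_0v_\mu$. Hence
$na_\mu\leq w(v_\mu-b_\mu)+tb_\mu$, and therefore
\begin{equation}\label{support}
 (z+n)a_\mu\leq\Delta+(t+\eps)b_\mu\quad\text{for all }\mu .
\end{equation}
Write $Y=\xi-y_0-y_1-y_2$ with $\xi\in S_-$, $y_0\in4B_Y$, $y_1\in zB_Y$
and $y_2\in nB_Y$. Take $\psi_1$ as in~\eqref{psi1}. By~\eqref{support}
and Lemma~\ref{l_cover}, there is $\psi\in(t+\eps)B_W$ with
$y_1+y_2\leq\Delta+\psi$. Since also $y_2\leq n\sigma$, we have
\[
 y_1+y_2-\Delta-\psi_1\leq\min(\psi-\psi_1,\,n\sigma).
\]
By~\eqref{trunc}, the right-hand side is at most some
$\psi_2\in(t+2\eps)B_W$ which satisfies $\psi_2\leq n\sigma$. It follows
that $Y+\delta\geq\xi+\sigma-\psi_2-\psi_1$. We now use \eqref{tv},
then \eqref{steps} together with $\theta(\xi)\leq\beta=\Phi(-w_0)$:
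\begin{align*}
 u(Y+\delta)&\geq u(\xi+\sigma-\psi_2)-\eps/2\\
 &\geq u(\xi+\sigma)-\eps/2-n\Phi(-w_0+t+2\eps)\\
 &\geq q-n\Phi(-x+2\eps).
\end{align*}
The function $\log\Phi$ is concave, and by~\eqref{mills} its derivative
at $-x$ is at most $1+x$. Moreover
$\eps(1+x)\leq(1+w)e^{-w^2/2}\leq3/2$. Using \eqref{mills} twice more,
and $w_0\leq x+n$, we obtain
\[
 \Phi(-x+2\eps)\leq e^3\Phi(-x)
 \leq3e^3e^{n^2/2}\,\frac{1+w_0}{1+x}\,\Phi(-w_0)
 \leq3e^3(n+1)e^{n^2/2}\beta .
\]
This proves~\eqref{loss}.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $R$ be the least integer $n\geq0$ with $Y\in S_-+(z+4+n)B_Y$.
By~\eqref{enlarge}, for $n\geq1$,
\[
 \IP[R\geq n]\leq\Phi(-n-3)\leq\tfrac12e^{-(n+3)^2/2}.
\]
So \eqref{gain} and \eqref{loss} give
\[
 \IE\big(q-u(Y+\delta)\big)_+
 \leq\frac32e^{-3/2}\beta\sum_{n\geq1}n(n+1)e^{-3n}
 =\frac{3e^{-9/2}}{(1-e^{-3})^3}\,\beta<\frac{\beta}{10}.
\]
On the other hand, \eqref{enlarge} and \eqref{gain} give
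$\IE(u(Y+\delta)-q)_+\geq\Phi(4)\beta>\beta/2$. The two expectations are
equal by the definition of~$q$, which is a contradiction.
\end{proof}

We can now return to the GFF.

\begin{proof}[Proof of Theorem~\ref{t_main}]
(i) The map $f_2\mapsto1-f_2(-\,\cdot\,)$ preserves the class of
functions considered, and $-\phi$ has the law of~$\phi$. It is therefore
enough to treat the second inequality in~\eqref{cond}.

Assume first that $K_2$ is finite, and take $I=K_2$, $Y=h_{K_2}$,
$W=\tilde\phi_{K_2}$. For $x,y\in K_2$ let
\[
 Q(x,y)=P_x\big[\widetilde H_{K_2}<H_{K_1},\,X_{\widetilde H_{K_2}}=y\big].
\]
This matrix is substochastic, and it is symmetric by reversibility.
Counting the successive visits to~$K_2$, we see that the covariance
matrix of~$W$ is $\sum_{n\geq0}Q^n=(\mathrm{Id}-Q)^{-1}$. Hence
$\psi\in tB_W$ if and only if
\begin{equation}\label{dirichlet}
 \frac12\sum_{x,y\in K_2}Q(x,y)(\psi_x-\psi_y)^2
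 +\sum_{x\in K_2}\Big(1-\sum_{y\in K_2}Q(x,y)\Big)\psi_x^2\leq t^2 .
\end{equation}
The left-hand side does not increase when a $1$-Lipschitz map fixing~$0$
is applied to every coordinate of~$\psi$. So \eqref{trunc} holds with
$\psi'=\min(\psi,L)$, and Proposition~\ref{p_core} gives the claim.

If $K_2$ is infinite, take finite sets $K^n\uparrow K_2$ and define
\begin{gather*}
 (\Pi_n\eta)_x=\sum_{y\in K^n}
 P_x[H_{K^n}<\infty,\,X_{H_{K^n}}=y]\,\eta_y,\\
 f^n(\eta)=\IE f_2(\Pi_n\eta+\phi-\Pi_n\phi).
\end{gather*}
The function $f^n$ is increasing and supported on~$K^n$. By the
decomposition \eqref{decomposition} for the set~$K^n$, we have
$f^n(\phi)=\IE(f_2(\phi)\mid\phi_{K^n})$, which converges to $f_2(\phi)$
in~$L^1$. Since $\Pi_n1\leq1$, we also have
\[
 \IE f^n(\phi+\delta)=\IE f_2(\phi+\delta\,\Pi_n1)\leq\IE f_2(\phi+\delta).
\]
Replacing $K_2$ by $K^n$ does not increase $\Delta$ or~$\sigma$. The
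finite case thus yields
\[
 \IP\big[\IE(f^n(\phi)\mid\phi_{K_1})>\IE f_2(\phi+\delta)+\eps\big]
 \leq\alpha ,
\]
and we let $n\to\infty$.

(ii) Fix $\mu\in\mathcal P$, and drop it from the notation
$a,b,v,\rho$. For $y\in\R$, let $f_2$ be the indicator of
$\{\eta:\langle\mu,\eta\rangle\geq\delta-yv\}$. In terms of the standard
normal variable $Z=\langle\mu,h\rangle/a$,
\begin{equation}\label{linear}
 \IE\big(f_2(\phi)\mid\phi_{K_1}\big)-\IE f_2(\phi+\delta)
 =\Phi\Big(y+\frac{aZ+y(v-b)-\delta}{b}\Big)-\Phi(y).
\end{equation}
Put
\begin{equation}\label{def_gamma}
 \gamma=\max(\rho,\eps)\leq1,\qquad w'=\sqrt{2\log(\gamma/\eps)}\leq w .
\end{equation}
We have $w-w'\leq\sqrt{2\log(1/\gamma)}\leq1/\gamma$. Together
with~\eqref{elementary} and $v\leq a+b$, this gives
\begin{equation}\label{gamma}
 (w-w')(v-b)\leq a,\qquad \gamma v=\max(a,\eps v)\leq a+\eps b .
\end{equation}

By assumption, $\mu$ can be chosen so that
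$\delta+5a<za+w(v-b)-\eps b$. Take $y=w'-\gamma$. On the event
$\{Z\geq z-2\}$, by~\eqref{gamma} and $\gamma(v-b)\leq a$,
\[
 aZ+y(v-b)-\delta\geq za+w(v-b)-4a-\delta\geq a+\eps b\geq\gamma b .
\]
On this event, \eqref{linear} is therefore at least
\[
 \Phi(w')-\Phi(w'-\gamma)=e^{-(w')^2/2}\int_0^\gamma e^{tw'}\Phi'(t)\,dt
 \geq\frac\eps\gamma\Big(\Phi(\gamma)-\frac12\Big)>\frac\eps3 .
\]
Finally, $\IP[Z\geq z-2]>\alpha$. This follows from $\alpha\leq1/2$ if
$z<2$, and from~\eqref{mills2} if $z\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_error}]
By the symmetry used above, and by optimizing over~$f_1$,
\begin{equation}\label{positive_part}
 \Err(\delta)=\sup_{f_2}\IE\Big(\IE\big(f_2(\phi)\mid\phi_{K_1}\big)
 -\IE f_2(\phi+\delta)\Big)_+ .
\end{equation}

For the lower bound, fix~$\mu$ and use \eqref{linear} with
$y=\delta(v-b)/\tau_\mu^2$. Let $x=\delta a/\tau_\mu^2$, so that
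$xa+y(v-b)=\delta$ and $x^2+y^2=\delta^2/\tau_\mu^2$. On the event
$\{Z\geq x+1\}$, the difference \eqref{linear} is at least
$\Phi(y+\rho)-\Phi(y)\geq\rho\,\Phi'(y+1)$. By~\eqref{mills2} and the
triangle inequality in~$\R^2$,
\[
 \Err(\delta)\geq\rho\,\Phi'(y+1)\Phi'(x+2)
 \geq\frac{\rho}{2\pi}
 \exp\Big(-\frac{(\delta+\sqrt5\,\tau_\mu)^2}{2\tau_\mu^2}\Big).
\]
Since $\sqrt5\,\tau_\mu\leq4\sigma$, the lower bound follows.

For the upper bound, first let $\delta=\delta_0+8\sigma$ with
$\delta_0\geq0$, and write $M=M(\delta_0)\in(0,1]$. For $\eps\in[M,1]$ put
$x=\sqrt{2\log(\eps/M)}$ and $\alpha=e^{-(x+1)^2/2}$. Fix $\mu$, and
define $\gamma,w'$ by~\eqref{def_gamma}. As
$M\geq\rho\exp(-\delta_0^2/(2\tau_\mu^2))$, we have
\[
 x^2+(w')^2=2\log(\gamma/M)\leq\delta_0^2/\tau_\mu^2+2\log(\gamma/\rho).
\]
We use the Cauchy--Schwarz inequality, $\tau_\mu\leq\sqrt2\,a$, and
$2\sqrt{\log t}\leq t$ for $t\geq1$, to get
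\[
 xa+w'(v-b)\leq\delta_0+2a\sqrt{\log(\gamma/\rho)}\leq\delta_0+\gamma v .
\]
By~\eqref{gamma}, it follows that
$(x+1)a+w(v-b)-\eps b\leq\delta_0+3a$. Thus
$\Delta(\alpha,\eps)+5\sigma\leq\delta$. By Theorem~\ref{t_main}(i), the
difference in~\eqref{positive_part} exceeds~$\eps$ with probability at
most~$\alpha$. Integrating over $\eps=Me^{x^2/2}$, we obtain
\[
 \Err(\delta)\leq M+M\int_0^\infty xe^{-x-1/2}\,dx\leq2M .
\]

Since $\Err$ is nonincreasing, it remains to prove that
$\Err(0)\leq2M(0)$. We may assume that $M(0)<1/2$ and, by the
approximation $f^n$ above, that $K_2$ is finite. Then
$a_\mu\leq2M(0)b_\mu$ for all~$\mu$. With $Y=h_{K_2}$,
Lemma~\ref{l_cover} (for $c=0$) and~\eqref{tv} give
$u(\xi+y)\leq u(\xi)+M(0)r$ for all $\xi$ and all $y\in rB_Y$. So $u(Y)$
is an $M(0)$-Lipschitz function of a standard Gaussian vector. The
Gaussian Poincar\'e inequality yields $\Var u(Y)\leq M(0)^2$, and then
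$\Err(0)\leq M(0)$ by~\eqref{positive_part}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_uniform}]
(i) Let $Y=h_{K_2}$ and $D=[-m,m]^{K_2}$. By~\eqref{iso}, the event
$\{Y\in D+zB_Y\}$ has probability at least $\Phi(z)\geq1-\alpha$. Let
$\xi\in y+D$ with $y\in zB_Y$, and put $\alpha'=e^{-(z+2)^2/2}$. By
\eqref{shift} and \eqref{mills2},
\[
 \IP[Y\in y+D]\geq\Phi(-z)>\alpha' .
\]
Also $\Delta(\alpha',\eps)+5\sigma\leq\delta-2m$. Given~$f_2$, apply
Theorem~\ref{t_main}(i) to $f_2(\cdot+2m)$, with parameters $\alpha'$,
$\eps$ and $\delta-2m$. It shows that some $\xi'\in y+D$ satisfies
$u(\xi'+2m)\leq\IE f_2(\phi+\delta)+\eps$. Since $\xi\leq\xi'+2m$, the
same bound holds for~$u(\xi)$. The set $D+zB_Y$ is symmetric and does not
depend on~$f_2$, so the first inequality in~\eqref{cond} holds on it too.

(ii) For $x\in K_2$, apply the second inequality in~\eqref{cond} to the
indicator of $\{\eta_x\geq\delta\}$. It gives
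\[
 \Phi\big((h_x-\delta)/\sqrt{\tilde g(x,x)}\big)\leq\tfrac12+\eps
 <\Phi(3\eps),
\]
so that $h_x\leq\delta+3\eps\sqrt{g(0,0)}$. The first inequality, applied
to $\{\eta_x\geq-\delta\}$, gives the same bound for~$-h_x$. These bounds
hold for all $x\in K_2$ at once with probability at least~$1/2$, which
proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_nonmonotone}]
Let $I$ consist of two copies of~$K_2$, and take
$Y=(h_{K_2},-h_{K_2})$ and $W=(\tilde\phi_{K_2},-\tilde\phi_{K_2})$.
Probability measures on~$I$ correspond to signed measures on~$K_2$ with
$\sum_x|\mu_x|\leq1$. By homogeneity, the parameters of $(Y,W)$ are
therefore $\sigma$ and~$\Delta^\pm$. The set $tB_W$ consists of the
vectors $(\psi,-\psi)$ with $\psi$ as in~\eqref{dirichlet}. Replacing
$\psi$ by $\max(-L,\min(\psi,L))$ shows that \eqref{trunc} holds.

Put $\iota=\delta-\Delta^\pm(\alpha,\eps)-5\sigma>0$ and, with
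$\sup\emptyset=0$,
\[
 F(\eta,\eta')=\sup\{f(\zeta):
 -\eta'_x-\iota<\zeta_x<\eta_x+\iota\text{ for all }x\in K_2\}.
\]
This function is increasing and lower semicontinuous. It satisfies
$F(Y+W)\geq f(\phi_{K_2})$ and
$F(Y+W+\delta-\iota)=f^\delta(\phi_{K_2})$. The first claim now follows
from Proposition~\ref{p_core}.

If $\sum_x|\mu_x|=1$ and $f$ is the indicator of
$\{\langle\mu,\eta\rangle\geq t\}$, then $f^\delta$ is the indicator of
$\{\langle\mu,\eta\rangle>t-\delta\}$. So \eqref{linear} remains true with
$\IE f^\delta(\phi_{K_2})$ in place of $\IE f_2(\phi+\delta)$, and the
proof of Theorem~\ref{t_main}(ii) gives the second claim.
\end{proof}

\begin{rmk}\label{r_counter}
Proposition~\ref{p_core} is false without~\eqref{trunc}. Let $Z_1,Z_2$ be
independent standard normal variables, and take $Y=(0,Z_1)$ and
$W=(LZ_2,Z_2)$ with $L\geq1$. Then $\sigma=1$ and $b_\mu\geq1$, so
$\Delta(\alpha,\eps)\leq z+w/2$. Let $\alpha\leq1/2$ and
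$\delta=z+w/2+5$, and let $f$ be the indicator of
\[
 \{\eta_1>L\}\cup\{\eta_1>0,\ \eta_2>z-2\}.
\]
On the event $\{Z_1\geq z-2\}$, whose probability exceeds~$\alpha$, we
have $u(Y)=1/2$. But as $L\to\infty$,
\[
 \tfrac12-\IE u(Y+\delta)\to\IP[0<Z_2<1,\ Z_1+Z_2+\delta\leq z-2]
 \geq\tfrac13\Phi(-w/2-8),
\]
and this is larger than $\eps=e^{-w^2/2}$ when $\eps$ is small.
\end{rmk}

\end{document}
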